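\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short construction of parabolic cylinders]{A short construction of parabolic cylinders for automorphisms of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boc Thaler, Bracci and Peters showed that certain automorphisms of $\C^2$ which rotate a line have a {\sl parabolic cylinder}: a Fatou component, biholomorphic to $\C^2$, on which the map is conjugate to a translation and whose limit maps are onto the line. We give a short, self-contained proof of their theorem. Three linear difference equations provide an explicit approximate Fatou coordinate, a telescoping series makes it exact, and one rescaling argument shows that it is bijective. The proof also allows the small divisors to decay exponentially.
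\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

The orbits in a parabolic basin of a rational function all converge to one boundary point. In two variables, the orbits in a Fatou component may instead accumulate on a whole curve in its boundary. This paper gives an elementary construction of the components of this kind found by Boc Thaler, Bracci and Peters \cite{BBP}.

We use the terminology of \cite{BBP}. The iterates $F^n$ of an automorphism $F$ of $\C^2$ are {\sl normal} on a domain if each subsequence has a further subsequence converging locally uniformly, either to a holomorphic map into $\C^2$ or to $\infty$. These limits are the {\sl limit maps}. A {\sl Fatou component} is a connected component of the set of points near which the iterates are normal. An invariant component is {\sl non-recurrent} if none of its orbits accumulates inside it.

\begin{definition}[\cite{BBP}]\label{def}
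A {\sl parabolic cylinder} of $F$ is an invariant non-recurrent Fatou component $\Omega$ such that
\begin{enumerate}
\item some isolated fixed point of $F$ lies in the closure of the set of accumulation points of orbits in $\Omega$,
\item $F|_\Omega$ is conjugate to $(z,w)\mapsto(z+1,w)$ by an injective holomorphic map $\Omega\to\C^2$,
\item each limit map on $\Omega$ has one-dimensional image.
\end{enumerate}
\end{definition}

Let $L:=\{0\}\times\C$. Given $p=(z,w)$, we write $(z_n,w_n):=F^n(p)$.

\begin{theorem}\label{main}
Let $\lambda=e^{2\pi i\theta}$ with $\theta\in\R$, and suppose that for some $\kappa>0$
\begin{equation}\label{arith}
|\lambda^n-1|\geq\kappa^n\qquad\text{for all } n\geq1.
\end{equation}
Suppose that an automorphism $F$ of $\C^2$ has the expansion
\begin{equation}\label{form}
F(z,w)=\left(z+f(w)z^2+O(z^3),\ \lambda w+g(w)z+O(z^2)\right)
\end{equation}
in powers of $z$, with $f(0)\neq0$ and $g'(0)=0$. Then
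\[
\Omega:=\{p\in\C^2\setminus L:\ z_n\to0\text{ and }\{w_n\}\text{ is bounded}\}
\]
is a parabolic cylinder. It is biholomorphic to $\C^2$, and the image of each limit map on $\Omega$ is $L$.
\end{theorem}

The remainders in \eqref{form} are entire functions of $(z,w)$ divisible by $z^3$ and $z^2$ respectively.

Theorem 1.1 of \cite{BBP} is the case where $g(w)=O(w^2)$ and $\theta$ is Diophantine, meaning that $|\lambda^n-1|\geq cn^{-r}$ for some $c,r>0$. In that case \eqref{arith} holds with $\kappa=2^{-r}\min\{c,1\}$. Allowing $g(0)\neq0$ is only a convenience, since a linear change of coordinates removes $g(0)$. Condition \eqref{arith}, however, is strictly weaker than the Diophantine condition, which the authors of \cite{BBP} expected could be relaxed.

\subsection{Non-recurrent Fatou components of automorphisms}

Ueda \cite{U} proved that the basin of a parabolic-attracting fixed point is biholomorphic to $\C^2$, with the map acting as a translation. Lyubich and Peters \cite{LP} showed that sufficiently dissipative H\'enon maps have no other invariant non-recurrent components with bounded orbits. Transcendental automorphisms allow more. Jupiter and Lilov \cite{JL} gave the first non-recurrent components with limit maps of rank one. The term $g(w)z$, which is not summable along orbits, is absent from their examples and was first treated in \cite{BBP}. Later Reppekus \cite{Rep} obtained parabolic cylinders biholomorphic to $\C\times\C^*$, for a different class of maps.

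\subsection{Comparison with the original proof}

The only earlier proof that we know is the one in \cite{BBP}. It brings $F$ to a normal form by four successive conjugations. Two of them are built from the conditionally convergent series $\sum_k\lambda^{nk}/(u+k)$. They have to be estimated by summation by parts, proved univalent, inverted, and composed on nested domains. The Fatou coordinate then requires second order asymptotics of the orbits, and the basin is identified with a Fatou component by means of the corresponding basin of $F^{-1}$.

We use none of these series, and we do not put $F$ in normal form. Two corrections of the form (entire function of $w$)$/u$ already give a map $J$ that solves the conjugacy equation up to a summable error. We only evaluate $J$ along orbits, so we need neither its inverse nor its image. Injectivity and surjectivity are proved once and together, for the global Fatou coordinate. Finally, $\Omega$ is defined by a property that passes to the whole Fatou component by the identity principle, so no repelling basin is needed.

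Several ingredients come from earlier work. The coordinate $u$ in \eqref{u} combines the two elementary conjugations of \cite{BBP}, and the identity principle is applied to limit maps in both \cite{BBP} and \cite{Rep}. Removing terms order by order is the Poincar\'e--Dulac method. Ponce \cite{P} carried it out with cohomological equations for parabolic skew products over a circle rotation, where the rotating variable is not perturbed. The logarithmic correction and the telescoping limit are classical in one variable, see \cite{M}. The last change of variables in Section~\ref{sec:coord}, which removes the rotation, is taken from \cite{Rep}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} constructs the map $J$. In Section~\ref{sec:comp} we use it to control orbits and show that $\Omega$ is a Fatou component. In Section~\ref{sec:coord} we pass to the limit and finish the proof of Theorem~\ref{main}. Section~\ref{sec:ex}, which is not needed for the proof, gives a non-Diophantine example.

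\section{Preliminaries}\label{sec:prelim}

Let $F$ be as in Theorem~\ref{main}. Taking $f(0)z$ as the first coordinate, we may assume that $f(0)=1$. Since $F$ is bijective and $F(L)=L$, the set $\C^2\setminus L$ is invariant as well. The small divisors enter only through the next lemma.

\begin{lemma}\label{cohom}
Let $j\in\{0,1\}$, and let $v(w)=\sum_{\ell\geq0}v_\ell w^\ell$ be entire with $v_j=0$. Then the equation $s(\lambda w)-\lambda^js(w)=v(w)$ has an entire solution $s$.
\end{lemma}

\begin{proof}
Take $s(w)=\sum_{\ell\neq j}v_\ell w^\ell/(\lambda^\ell-\lambda^j)$. The radius of convergence is infinite because $|\lambda^\ell-\lambda^j|\geq\kappa^{|\ell-j|}$ for $\ell\neq j$.
\end{proof}

By Lemma~\ref{cohom} there is an entire function $a$ with $a(\lambda w)-a(w)=1-f(w)$. Put
\begin{equation}\label{u}
u:=-\frac1z+a(w).
\end{equation}
Then $(u,w)$ are global coordinates on $\C^2\setminus L$, with range $\{u\neq a(w)\}$. We write $u_n:=u(F^n(p))$.

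We say that a quantity is $O(u^{-k})$ if for each $M>0$ there are $C,R>0$ such that it is bounded by $C|u|^{-k}$ whenever $|w|\leq M$ and $|u|>R$. For instance, $z=-1/u+O(u^{-2})$.

Write $z_1=z+z^2\tilde f(z,w)$, where $\tilde f$ is entire and $\tilde f(0,w)=f(w)$. Then
\[
u_1-u=\frac{\tilde f(z,w)}{1+z\tilde f(z,w)}+a(w_1)-a(w).
\]
The right-hand side is holomorphic in $(z,w)$ near $L$, and on $L$ it equals $f(w)+a(\lambda w)-a(w)=1$. Its expansion in $z$ is therefore $1-h(w)z+O(z^2)$ for some entire function $h$. Together with \eqref{form}, this gives
\begin{equation}\label{step}
u_1=u+1+\frac{h(w)}{u}+O(u^{-2}),\qquad
w_1=\lambda w-\frac{g(w)}{u}+O(u^{-2}).
\end{equation}

Let $A:=h(0)$. Since $g'(0)=0$, Lemma~\ref{cohom} provides entire functions $b$ and $c$ with
\begin{equation}\label{bc}
b(\lambda w)-b(w)=A-h(w),\qquad c(\lambda w)-\lambda c(w)=g(w).
\end{equation}
For $\Re u>0$ we define, using the principal logarithm,
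\[
J=(J_1,J_2):=\left(u-A\log u+\frac{b(w)}{u},\ w+\frac{c(w)}{u}\right).
\]
The model for $F$ is the Euclidean isometry $\chi(\zeta,\eta):=(\zeta+1,\lambda\eta)$ of $\C^2$.

\begin{lemma}\label{approx}
On $\{\Re u>1\}$ we have $J\circ F-\chi\circ J=O(u^{-2})$.
\end{lemma}

\begin{proof}
For bounded $w$ and large $|u|$, both $u$ and $u_1$ lie in the right half-plane. By \eqref{step},
\[
\log u_1=\log u+\frac1u+O(u^{-2}),\qquad
\frac{s(w_1)}{u_1}=\frac{s(\lambda w)}{u}+O(u^{-2})
\]
for every entire function $s$. Hence, up to $O(u^{-2})$, the difference $J\circ F-\chi\circ J$ equals
\[
\frac1u\Big(h(w)-A+b(\lambda w)-b(w),\ -g(w)+c(\lambda w)-\lambda c(w)\Big),
\]
which vanishes by \eqref{bc}.
\end{proof}

\section{Non-recurrent Fatou component}\label{sec:comp}

In this section we find open sets on which the orbits approach $L$, and we deduce that $\Omega$ is a Fatou component. At points where $\Re u_n>0$, set
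\[
P_n:=\chi^{-n}\circ J\circ F^n.
\]

\begin{lemma}\label{trap}
For every $M>0$ there are $C_M>0$ and $R_M>\max_{|w|\leq M+1}|a(w)|$ such that all points $p$ of
\[
V_M:=\{\Re u>R_M,\ |w|<M\}\subset\C^2\setminus L
\]
satisfy
\begin{equation}\label{orbit}
\Re u_n\geq\Re u+\frac n2,\qquad |w_n|\leq M+1\qquad(n\geq0)
\end{equation}
and
\begin{equation}\label{sum}
\sum_{k=0}^\infty\|P_{k+1}(p)-P_k(p)\|\leq\frac{C_M}{\Re u}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{step} and Lemma~\ref{approx}, there are $C>0$ and $R>1+\max_{|w|\leq M+1}|a(w)|$ such that on $\{\Re u>R,\ |w|\leq M+1\}$
\begin{align*}
|u_1-u-1|&\leq 1/2, & |w_1-\lambda w|&\leq C/|u|,\\
\|J\circ F-\chi\circ J\|&\leq C/|u|^2, & |J_2-w|&\leq C/|u|.
\end{align*}
Increase $R$ so that $R\geq6C$, and put $R_M:=R$ and $C_M:=3C$.

Let $p\in V_M$. Then \eqref{orbit} holds for the index $0$. Assume it for the indices $0,\dots,n$. We get $\Re u_{n+1}\geq\Re u_n+1/2$ at once. Since $\chi$ is an isometry,
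\[
\sum_{k=0}^{n}\|P_{k+1}(p)-P_k(p)\|
\leq\sum_{k=0}^{n}\frac{C}{|u_k|^2}
\leq\sum_{k=0}^\infty\frac{C}{(\Re u+k/2)^2}
\leq\frac{3C}{\Re u}.
\]
The second component of $P_n(p)$ is $\lambda^{-n}J_2(F^n(p))$, so $|J_2(F^n(p))|\leq|J_2(p)|+3C/R$. Therefore
\[
|w_{n+1}|\leq|J_2(F^n(p))|+\frac{2C}{R}\leq|J_2(p)|+\frac{5C}{R}\leq|w|+\frac{6C}{R}\leq M+1.
\]
This proves \eqref{orbit} by induction, and \eqref{sum} with it.
\end{proof}

By \eqref{orbit} and $z_n=1/(a(w_n)-u_n)$, the iterates of $F$ are uniformly bounded on $V_M$ and $z_n\to0$ there. Thus $V:=\bigcup_{M>0}V_M$ is contained in $\Omega$.

\begin{proposition}\label{component}
The set $\Omega$ is an invariant non-recurrent Fatou component. Moreover $\Omega=\bigcup_{n\geq0}F^{-n}(V)$, and $u_n/n\to1$ at every point of $\Omega$.
\end{proposition}

\begin{proof}
It is clear from the definition that $F(\Omega)=\Omega$. The orbits in $\Omega$ accumulate only on $L$, which is disjoint from $\Omega$. We prove the remaining claims in two steps.

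\smallskip
\noindent{\sl Step 1: $\Omega$ is a domain on which the iterates are normal.}

Let $p\in\Omega$ and $M>\sup_n|w_n|$. Then $|u_n|\to\infty$, so \eqref{step} gives $u_{n+1}-u_n\to1$, and hence $u_n/n\to1$. In particular $F^n(p)\in V_M$ for all large $n$. This shows that $\Omega=\bigcup_{n\geq0}F^{-n}(V)$, and also that $V$ meets $F^{-1}(V)$.

The sets $V_M$ are convex in the coordinates $(u,w)$ and any two of them meet, so $V$ is connected. Thus the sets $F^{-n}(V)$ are domains, each meeting the next, and $\Omega$ is a domain. The iterates are locally uniformly bounded on $\Omega$, hence normal by Montel's theorem.

\smallskip
\noindent{\sl Step 2: The Fatou component $\Omega'$ containing $\Omega$ equals $\Omega$.}

No limit map on $\Omega'$ is $\infty$, since the orbits in $\Omega$ are bounded. The first component of any limit map vanishes on $\Omega$, hence on $\Omega'$ by the identity principle. By normality, all orbits in $\Omega'$ are therefore bounded, and $z_n\to0$ locally uniformly on $\Omega'$. This gives $\Omega'\setminus L\subset\Omega$. It also gives $\partial z_n/\partial z\to0$ on $\Omega'$. But \eqref{form} implies that $\partial z_n/\partial z=1$ on $L$ for every $n$, so $\Omega'$ does not meet $L$.
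\end{proof}

\section{Fatou coordinates}\label{sec:coord}

We now show that the maps $P_n$ converge to a biholomorphism from $\Omega$ onto $\C^2$.

\begin{lemma}\label{limit}
The limit $P=(\phi,\psi):=\lim_{n\to\infty}P_n$ exists and is holomorphic on $\Omega$. It satisfies
\begin{equation}\label{funct}
P\circ F=\chi\circ P,\qquad \psi=\lim_{n\to\infty}\lambda^{-n}w_n.
\end{equation}
For each $M>0$ there is a constant $C_M'$ such that
\begin{equation}\label{asymp}
\|P-(u-A\log u,\,w)\|\leq\frac{C'_M}{\Re u}\qquad\text{on }V_M.
\end{equation}
\end{lemma}

\begin{proof}
We have $P_{n+m}=\chi^{-m}\circ P_n\circ F^m$. Applying \eqref{sum} at the point $F^m(p)$, we see that $P_n$ converges on $F^{-m}(V_M)$ and that $P_n-P_m$, $n\geq m$, is uniformly bounded there. By Montel's theorem the limit is holomorphic. These open sets cover $\Omega$ by Proposition~\ref{component}.

The identities \eqref{funct} follow from $P_n\circ F=\chi\circ P_{n+1}$ and $c(w_n)/u_n\to0$. Finally, \eqref{asymp} follows from \eqref{sum}, because $P_0=J$ and the functions $b,c$ are bounded for $|w|<M$.
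\end{proof}

\begin{proposition}\label{bijective}
The map $P:\Omega\to\C^2$ is a biholomorphism.
\end{proposition}

\begin{proof}
A holomorphic bijection between domains in $\C^2$ is biholomorphic. So we fix $(\zeta,\eta)\in\C^2$ and show that it has exactly one preimage.

Let $B$ be the open ball of radius $1/2$ centered at $(1,\eta)$, and let $B'$ be the concentric closed ball of radius $1/4$. Put $M:=|\eta|+1$. For $n>2R_M$ and $(s,t)\in B$, the point with coordinates $(u,w)=(ns,\lambda^nt)$ lies in $V_M$ and has $\Re u>n/2$. Let $S_n(s,t)\in\Omega$ be its image under $F^{-n}$. By \eqref{funct} and \eqref{asymp},
\[
P(S_n(s,t))=\big(n(s-1)+O(\log n),\ t+O(1/n)\big)
\]
as $n\to\infty$, uniformly on $B$. Consequently the holomorphic maps
\[
T_n(y):=y-\left(\frac{\phi(S_n(y))-\zeta}{n},\ \psi(S_n(y))-\eta\right),\qquad y\in B,
\]
converge uniformly to the constant $(1,\eta)$. By the Cauchy estimates, $T_n$ is a contraction of $B'$ into itself for all large $n$, so it has a unique fixed point $y_n\in B'$. In other words, $y_n$ is the only solution in $B'$ of
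\[
P(S_n(y))=(\zeta,\eta).
\]
In particular $(\zeta,\eta)$ has a preimage.

Let $p\in\Omega$ be any preimage. By Proposition~\ref{component} and \eqref{funct}, the points $(u_n/n,\lambda^{-n}w_n)$ converge to $(1,\eta)$. For large $n$ this point lies in $B'$, and $S_n$ maps it to $p$, so it equals $y_n$. Thus $p=S_n(y_n)$ for all large $n$. The sequence $S_n(y_n)$ does not depend on $p$, so the preimage is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{component} and~\ref{bijective}, $\Omega$ is an invariant non-recurrent Fatou component biholomorphic to $\C^2$. It remains to check the conditions of Definition~\ref{def} and to find the images of the limit maps.

(1) By \eqref{funct}, the orbit of $P^{-1}(0,0)$ converges to the origin. A fixed point of $F$ satisfies $z^2\tilde f(z,w)=0$. Near the origin $\tilde f\neq0$, so this forces $z=0$, and then $\lambda w=w$ forces $w=0$. Hence the origin is an isolated fixed point.

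(2) The map $\Phi:=(\phi,e^{-2\pi i\theta\phi}\psi)$ is the composition of $P$ with an automorphism of $\C^2$, so it is a biholomorphism $\Omega\to\C^2$. By \eqref{funct} it satisfies $\Phi\circ F=\Phi+(1,0)$.

(3) Suppose that $F^{n_k}$ converges on $\Omega$. Passing to a subsequence, we may assume that $\lambda^{n_k}\to\mu$ with $|\mu|=1$. By \eqref{funct} the limit map is $(0,\mu\psi)$. Since $\psi(\Omega)=\C$, its image is $L$.
\end{proof}

\section{An example}\label{sec:ex}

The following is a variant of the example in \cite[Section 5]{BBP}. Conjugating the shear $(z,w)\mapsto(z,w-z)$ by $(z,w)\mapsto(ze^w,w)$ gives the automorphism
\[
G(z,w)=\left(z\exp(ze^w),\ w-ze^w\right).
\]
With $H(z,w):=(z,\lambda we^z)$, the automorphism $F:=H\circ G$ has the form \eqref{form}, where
\[
f(w)=e^w,\qquad g(w)=\lambda(w-e^w).
\]
Thus $f(0)=1$ and $g'(0)=0$.

Define $\theta=[0;a_1,a_2,\dots]$ recursively by $a_{k+1}=2^{q_k}$, where $q_0=1,q_1,\dots$ are the denominators of the convergents. Then $2^{q_k}\leq q_{k+1}\leq8^{q_k}$. For $q_k\leq n<q_{k+1}$, the best approximation property of convergents gives
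\[
|\lambda^n-1|\geq4\operatorname{dist}(n\theta,\mathbb Z)\geq4\operatorname{dist}(q_k\theta,\mathbb Z)\geq\frac{2}{q_{k+1}}\geq8^{-n}.
\]
So Theorem~\ref{main} applies and $F$ has a parabolic cylinder. On the other hand $|\lambda^{q_k}-1|\leq2\pi/q_{k+1}\leq2\pi\,2^{-q_k}$, so $\theta$ is not Diophantine.

\end{document}
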